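# The quiver, minimal relations and stable Ext groups of the full transformation monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_n$ be the monoid of all self-maps of an $n$-element set, and let $k$ be a field of characteristic zero. For every $n$ we determine the quiver of $kT_n$, and the number of relations between any two vertices in a minimal presentation. For each $i$ we compute $\operatorname{Ext}^i$ between all but finitely many pairs of simple modules, uniformly in $n$. The proofs rest on a new computation of $H_1(L;L^{\otimes r})$, for a free Lie algebra $L$, in all degrees up to $\max(r+3,\,2r-4)$.

## 1. Introduction

### Previous results

Stein found the quiver of the monoid of all partial functions [S1], and quiver presentations for three order-related submonoids [S2]. His method replaces the monoid by a category of surjections, and does not apply to $T_n$.

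For $T_n$, Putcha described the simple modules and found the quiver for $n\le4$ [Pu1, Pu2]. Ringel found the relations for $n=4$ [R]. Steinberg proved that the global dimension is $n-1$, and recorded the computation of the quiver as an open question [St]. Powell described the indecomposable projectives and their composition factors, in the language of functors on finite sets [P1].

We reduce the problem to computing $H_1(L;L^{\otimes r})$, where $L$ is the free Lie algebra on a vector space $V$. This is itself an open problem. It is equivalent to finding the composition factors of the bead representations of Turchin and Willwacher [TW], or the coefficients $\Phi[m,r]$ that describe the compactly supported cohomology of configuration spaces of wedges of circles [GH, P4]. Write $m$ for the degree in $V$. Two main results were known:

* Gadish and Hainaut [GH] found the trivial and sign isotypic parts for the symmetric group $\mathfrak S_r$, and computed all cases $m\le10$ with machine assistance.
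* Powell [P3] settled $m\le r+2$, proving a conjecture of theirs.

### Notation

We write $[\lambda]$, $\mathbb S_\lambda$ and $s_\lambda$ for the Specht module, Schur functor and Schur function of a partition $\lambda$, and $\lambda'$ for its conjugate. A *column* is a partition $(1^r)$. The simple $kT_n$-modules $D_\lambda$ are indexed by the partitions with $1\le|\lambda|\le n$. The quiver has $\dim\operatorname{Ext}^1(D_\lambda,D_\mu)$ arrows from $\lambda$ to $\mu$.

### Results

**Theorem A (the quiver).** The arrows of the quiver of $kT_n$ are exactly the following.

1. If $\lambda$ is not a column and $|\lambda|=|\mu|+1$, there are $\langle s_\lambda,\ s_2s_{\mu/1}-s_1s_\mu\rangle$ arrows $\lambda\to\mu$. This is the number of ways to obtain $\mu$ from $\lambda$ by removing a horizontal strip of size two and adding a box, minus one if $\mu\subset\lambda$.
2. There is one arrow $(r+2)\to(r)$ for $2\le r\le n-2$.
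3. There is one arrow $(1^r)\to(1^{r+1})$ for $1\le r<n$.

The algebra is split and its quiver is acyclic. Hence every minimal set of relations contains exactly $\dim\operatorname{Ext}^2(D_\lambda,D_\mu)$ relations from $\lambda$ to $\mu$ [B].

**Theorem B (the relations).** A minimal set of relations for $kT_n$ consists of the following, where all partitions have size at most $n$.

1. If $\lambda\vdash r+2$ is not a column and $\mu\vdash r$, the number of relations from $\lambda$ to $\mu$ is
$$\big\langle s_\lambda,\ (s_4+s_{22})s_{\mu/11}+s_{31}s_{\mu/2}-s_3s_{\mu/1}\big\rangle+\delta .$$
Here $\delta=1$ if $(\lambda,\mu)$ is $((r+2),(r))$ or $((3,1^{r-1}),(1^r))$, and $\delta=0$ otherwise.
2. There is one relation from $(r+1,2)$ to $(r)$ for each $r\ge2$.
3. There is one relation from $(r+3)$ to $(r-1,1)$ for each $r\ge3$.
4. There is one relation from $(1^r)$ to $(1^{r+2})$ for each $r\ge1$.
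5. There is one sporadic relation, from $(3,3)$ to $(2,1)$.

Every path from $(3,3)$ to $(2,1)$ has length three. So for $n\ge6$ the basic algebra of $kT_n$ is not quadratic, and in particular not Koszul.

Let $\ell=s_1+s_{11}+s_{21}+\cdots$ be the character of $L$. Using plethysm, put
$$A_p=(1-s_1)\sum_{j>p}s_j[\ell],\qquad B_p=(1-s_1)\sum_{j\ge1}s_{(1^{p+2j})}[\ell].$$

Steinberg [St] showed that $\operatorname{Ext}^i(D_{(1^r)},D_\mu)$ is $k$ for $\mu=(1^{r+i})$ and zero otherwise. The next theorem treats the other simple modules.

**Theorem C (higher Ext).** Let $\lambda\vdash r+d$ be a non-column and $\mu\vdash r$. Put $E^i=\dim\operatorname{Ext}^i(D_\lambda,D_\mu)$.

1. If $\mu$ is a column, then $E^d=\langle s_{\lambda'},A_{r-1}\rangle$ and all other $E^i$ vanish.
2. If $\mu$ is not a column, then $E^i=0$ for $i\ne d-1,d$, and
$$E^d-E^{d-1}=\langle s_{\lambda'},(1-s_1)s_{\mu'}[\ell]\rangle .$$
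3. If $\mu$ is not a column and $r\ge d+4$, then
$$E^{d-1}=\begin{cases}\langle s_{\lambda'},B_{r+j}\rangle&\text{if }\mu=(r-j,1^j),\\ 0&\text{if $\mu$ is not a hook.}\end{cases}$$

Thus $\operatorname{Ext}^i(D_\lambda,D_\mu)$ is determined whenever $|\mu|\ge i+5$. All three theorems rest on the following one.

**Theorem D.** Suppose that $r\ge d+4$ or $d\le3$. Then the degree $r+d$ part of $H_1(L;L^{\otimes r})$ has the same $GL(V)\times\mathfrak S_r$-character as the degree $r+d$ part of
$$A_r\boxtimes[r]\ +\ \sum_{q=1}^{r-1}B_{r+q-1}\boxtimes[q,1^{r-q}].$$
The only exception is $r=d=3$, where there is one additional summand $\mathbb S_{222}V\boxtimes[2,1]$.

The case $d\le2$ is Powell's theorem, and it suffices for Theorem A once the reduction in §2 is made. Theorem B needs the case $d=3$, and Theorem C(3) needs the stable range. Both are new outside the cases of [GH] listed above.

We do not give closed formulas for the scalar coefficients in the relations. We also do not determine $H_1(L;L^{\otimes r})$ outside the stated range, where the tables of [GH] show that further classes occur.

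## 2. From $T_n$ to free Lie algebras

Constructions on $L=\bigoplus_{c\ge1}L_c$ are regarded as polynomial functors of $V$ in each degree. The degree $m$ part is therefore determined by its multilinear part for $V=\langle x_1,\dots,x_m\rangle$. For an $L$-module $M$, the homology $H_*(L;M)$ is that of the two-term complex $V\otimes M\to M$. In particular,
$$\operatorname{ch}H_0(L;M)-\operatorname{ch}H_1(L;M)=(1-s_1)\operatorname{ch}M.\tag{1}$$

Every nonempty set of size at most $n$ is a retract of an $n$-element set. So $kT_n$-modules are equivalent to functors from such sets to vector spaces.

Let $M_r(X)$ have as basis the injections $\{1,\dots,r\}\to X$. Maps act by composition, and non-injective composites are set to zero. Put $\Delta_\mu=M_r\otimes_{\mathfrak S_r}[\mu]$. We use the following facts from [Pu1, St].

* If $\mu$ is not a column, then $\Delta_\mu=D_\mu$.
* $D_{(1)}$ is the constant functor $M_0$.
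* With $D_{(1^{n+1})}=0$, there are exact sequences
$$0\to D_{(1^{r+1})}\to\Delta_{(1^r)}\to D_{(1^r)}\to0\qquad(1\le r\le n).\tag{2}$$

The next proposition is a form of Koszul duality between commutative and Lie algebras; compare [P2] and [CW]. We give a direct proof.

**Proposition 2.1.** For $1\le m\le n$ and $0\le r\le n$, the $\mathfrak S_m\times\mathfrak S_r$-module $\operatorname{Ext}^i(M_m,M_r)$ is the multilinear degree $m$ part of $H_{m-r-i}(L;L^{\otimes r})$, twisted by both sign characters.

*Proof.* For a functor $F$ and $1\le p\le m$, let $C_p(F)$ be the multilinear degree $m$ part of
$$\big(F(\{1,\dots,p\})\otimes L^{\otimes p}\otimes\mathrm{sgn}\big)_{\mathfrak S_p}.$$
Give it the Chevalley–Eilenberg differential: when two factors are bracketed, apply $F$ to the map identifying the corresponding two points. The functor $C$ is exact. If $F(Y)=R^{\otimes Y}$ for a unital commutative algebra $R$, then $C(F)$ is the multilinear part of the Chevalley–Eilenberg complex of $R\otimes L$.

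Taking $R=k^X$, for $1\le|X|\le n$, gives a family of injective cogenerators. For these, the Künneth formula gives $H_*(R\otimes L)=H_*(L)^{\otimes X}$. There the homological degree equals the degree in $V$, so $H_pC(F)=0$ for $p<m$.

For any $F$, the group $H_mC(F)$ is, up to the sign character, the subspace of $F(\{1,\dots,m\})$ killed by all identifications of two points. This subspace is $\operatorname{Hom}(M_m,F)$. By universality of effaceable $\delta$-functors,
$$H_{m-i}C(F)=\operatorname{Ext}^i(M_m,F)\otimes\mathrm{sgn}_m .$$

Finally take $R=k\oplus k^r$, with zero multiplication on $k^r$. The part of $Y\mapsto R^{\otimes Y}$ that is multilinear in the basis of $k^r$ is $M_r$. The corresponding part of the Chevalley–Eilenberg complex of $R\otimes L$ is, in degree $p$, the chain group $C_{p-r}(L;L^{\otimes r})\otimes\mathrm{sgn}_r$, with its usual differential. ∎

**Proposition 2.2.** For $m\ge2$, the graded space $\operatorname{Ext}^*(M_m,D_{(1^r)})$ is concentrated in degree $m-r$, where it equals $\operatorname{Ext}^{m-r}(M_m,\Delta_{(1^r)})$. Moreover, for $r\ge1$,
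$$\operatorname{ch}H_0(L;S^rL)=A_{r-1},\qquad \operatorname{ch}H_1(L;S^rL)=A_r .$$

*Proof.* Write $G^i_r=\operatorname{Ext}^i(M_m,D_{(1^r)})$. By Proposition 2.1, $G^*_1=0$, and $\operatorname{Ext}^i(M_m,\Delta_{(1^r)})=0$ unless $i\in\{m-r-1,m-r\}$.

Use the long exact sequences of (2). Upward induction on $r$ gives $G_r^i=0$ for $i<m-r$. Downward induction from $r=n+1$ gives $G^i_r=0$ for $i>m-r$. The sequences then reduce to
$$\operatorname{Ext}^{m-r}(M_m,\Delta_{(1^r)})=G_r^{m-r},\qquad \operatorname{Ext}^{m-r-1}(M_m,\Delta_{(1^r)})=G_{r+1}^{m-r-1}.$$
Taking $n$ large, we obtain $H_1(L;S^rL)\cong H_0(L;S^{r+1}L)$; both sides vanish in degrees below two. The character formulas follow by telescoping (1). ∎

## 3. Tensors killed by the action of their own factors

We call the factors of $L^{\otimes r}$ *positions*. A tensor $t$ is the sum of its *components* $t_\nu\in L_{\nu_1}\otimes\dots\otimes L_{\nu_r}$. Statements about the components of $t$ refer to the nonzero ones. We use the following terms.

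* Position $i$ is *linear* in $t_\nu$ if $\nu_i=1$.
* The *excess* of $t_\nu$ is $\sum_i(\nu_i-1)$. A component of excess $e$ has at least $r-e$ linear positions.
* Through $L_c\subset V^{\otimes c}$, a position of degree $c$ supplies $c$ tensor factors $V$, called its *letters*.
* $t|_i$ is the sum of the components in which $i$ is linear, and $t|_{i,j}=(t|_i)|_j$.

Let $\tau_{ij}$ exchange positions $i$ and $j$. Let $b_{ij}$ act on $a_1\otimes\dots\otimes a_r$ by deleting position $i$ and replacing $a_j$ with $[a_i,a_j]$. The remaining positions keep their names. Put $\rho_i=\sum_{j\ne i}b_{ij}$, so that $\rho_i$ lets the $i$th factor act on the others. Define three subspaces of $L^{\otimes r}$:
$$K(r)=\bigcap_i\ker\rho_i,\qquad Z(r)=\bigcap_{i\neq j}\ker b_{ij},\qquad N(r)=\bigcap_{i,j,l\text{ distinct}}\ker b_{lj}b_{ij}.$$
Thus $Z(r)$ is killed by all brackets and $N(r)$ by all triple brackets. A subscript $e$ denotes the part of excess $e$.

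If $i$ and $j$ are linear in $t_\nu$, then $(1-\tau_{ij})t_\nu$ is identified with the corresponding component of $b_{ij}t$. In particular, the components of an element of $Z(r)$ are symmetric in their linear positions.

**Lemma 3.1.** The map $\sum_v x_v\otimes t_v\mapsto t_m$ is an isomorphism from the multilinear degree $m$ part of $H_1(L;L^{\otimes r})$ to the multilinear part of $K(r)_{m-r-1}$. It commutes with permutations of positions and with brackets.

*Proof.* Put $x=x_m$ and $V'=\langle x_1,\dots,x_{m-1}\rangle$. Let $L'$ be the free Lie algebra on $V'$ and $U$ its enveloping algebra. By Lazard elimination, the part of $L$ linear in $x$ is the free $U$-module on $x$. Hence the part $F$ of $L^{\otimes r}$ linear in $x$ is a free $U$-module, and
$$F/V'F=\bigoplus_{j=1}^r L'^{\otimes(r-1)}.$$
In particular $V'\otimes F\to F$ is injective. So a cycle is determined by $t_m$, and a tensor $t$ occurs as $t_m$ exactly when $x\cdot t\in V'F$. Modulo $V'F$ we have $[x,a]\otimes y\equiv x\otimes a\cdot y$. The class of $x\cdot t$ is therefore $(\rho_jt)_j$. ∎

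The homology in the next corollary, like that in Proposition 2.2, was computed geometrically in [GH].

**Corollary 3.2.** For $p\ge2$, $\operatorname{ch}H_1(L;\Lambda^pL)=B_p$.

*Proof.* Both sides vanish in degrees at most two. In higher degrees, the double complex $V\otimes\Lambda^\bullet L\to\Lambda^\bullet L$ is acyclic for the Chevalley–Eilenberg differential $\partial$.

On alternating tensors, $\partial$ is a scalar multiple of $\rho_1$. It therefore induces zero on $H_0(L;\Lambda^\bullet L)$, and by Lemma 3.1 it induces zero on $H_1(L;\Lambda^\bullet L)$. The second differential of the resulting two-row spectral sequence is thus an isomorphism $H_0(L;\Lambda^{p+2}L)\cong H_1(L;\Lambda^pL)$. Now telescope (1). ∎

**Lemma 3.3.**

(a) Brackets map $K(r)$ to $K(r-1)$, and $N(r)$ to $N(r-1)$.

(b) If $t\in K(r)_e$, then $t|_l\in V\otimes K(r-1)_e$. The same holds for $N$.

(c) If $[\mu]$ occurs in $K(r)_e$ and $\kappa\subset\mu$, then $[\kappa]$ occurs in $K(|\kappa|)_{e'}$ for some $e'\le e$.

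*Proof.* (a) For $l\ne i,j$, the Jacobi identity gives $\rho_lb_{ij}=b_{ij}\rho_l$, as in [P4]. Also $\rho_j\rho_i(a_i\otimes a_j\otimes y)=a_i\cdot(a_j\cdot y)$, so $\rho_jb_{ij}=\rho_j\rho_i-\rho_i\rho_j$. This proves the claim for $K$. The claim for $N$ holds because Lie words of length four are combinations of left-normed ones.

(b), (c) Suppose $t\in K(r)_e$ has degree at least $c$ at position $l$ in every component. Since $b_{il}$ raises that degree, the part of $t$ with $\nu_l=c$ lies in $L_c\otimes K(r-1)_{e-c+1}$. Taking $c=1$ gives (b) for $K$, and for $N$ it is immediate. For (c), choose a nonzero $t$ of type $[\kappa]$ in the first $|\kappa|$ positions. Then pass successively to the lowest-degree part at each other position. ∎

**Lemma 3.4.** The kernel of the bracket $L_2\otimes V\to L_3$ is $\Lambda^3V$. For $c\ge3$, an element of $L_c\otimes V\otimes V$ killed by both $b_{21}$ and $b_{31}$ is zero.

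*Proof.* The first statement is standard. For the second, view the element in $V^{\otimes(c+2)}$. The hypotheses say that it is fixed by the cycles
$$\alpha=(1\ 2\cdots c\ \ c{+}1),\qquad\beta=(1\ 2\cdots c\ \ c{+}2).$$
The conjugates of $\beta\alpha^{-1}=(1\ \ c{+}1\ \ c{+}2)$ by powers of $\alpha$ generate the alternating group. So the element is fixed by $(1\,2\,3)$. By the Jacobi identity, it is then killed by left-normed bracketing of the first $c$ letters. That operation is multiplication by $c$ on $L_c$, by the Dynkin–Specht–Wever theorem. ∎

Call position $j$ *central* in $t$ if $b_{lj}t=0$ for all $l\ne j$.

**Lemma 3.5.** Suppose $j$ is central in $t$ and nonlinear in every component.

(a) Each component with $\nu_j=2$ is alternating in the letters of $j$ and of all linear positions, taken together.

(b) If $t\neq0$ and every component has at least two linear positions, then some component has $\nu_j=2$.

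*Proof.* Let $t_\nu$ be a component with $\nu_j$ minimal, and let $l$ be linear in it. Any other component contributing to the same component of $b_{lj}t$ would have smaller degree at $j$. Hence $b_{lj}t_\nu=0$. Both claims now follow from Lemma 3.4. ∎

Let $t\in N(r)$. Then $j$ is central in $b_{ij}t$. If $i,j$ are linear in $t_\nu$, Lemma 3.5(a) shows that $(1-\tau_{ij})t_\nu$ is alternating in all the linear positions of $\nu$. Subtracting the alternating projection of $t_\nu$ therefore leaves a tensor fixed by every such $\tau_{ij}$. So, when there are at least two linear positions,
$$t_\nu=t_\nu^++t_\nu^-,\tag{3}$$
where $t_\nu^+$ is symmetric and $t^-_\nu$ is alternating in the linear positions.

**Lemma 3.6.** If $r\ge e+2$, every element of $Z(r)_e$ is $\mathfrak S_r$-invariant.

*Proof.* Suppose $t\in Z(r)_e$ and $u=(1-\tau_{12})t\ne0$. Then $u\in Z(r)_e$ and $u|_{1,2}=0$. Choose a component $u_\nu$ with $(\nu_1,\nu_2)$ lexicographically minimal. Let $j\in\{1,2\}$ be its first nonlinear position.

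The component has at least $(r-1)-(e-\nu_j+1)\ge\nu_j$ linear positions, and at least $\nu_j-1$ of them exceed $j$. For each linear $l>j$, minimality gives $b_{lj}u_\nu=0$.

If $\nu_j\ge3$, this contradicts Lemma 3.4. If $\nu_j=2$, then $u_\nu$ is antisymmetric in the letter of $l$ and a letter of $j$. It is also symmetric in $l$ and another linear position. These two conditions force $u_\nu=0$. ∎

## 4. The stable range

The first step replaces the equations $\rho_it=0$, which involve all positions, by equations involving only three.

**Proposition 4.1.** If $r\ge e+4$, then $K(r)_e\subset N(r)$.

*Proof.* Suppose $t\in K(r)_e$ is not in $N(r)$. Let $c\ge3$ be the greatest length of a left-normed bracket of distinct positions that does not kill $t$.

Apply the initial segment of length $c-1$ of such a bracket. Call the resulting tensor $u$, and call the new position $0$. Put $y_l=b_{0l}u$, so that $y_j\ne0$ for some $j$. By Lemma 3.3(a),
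$$\sum_l y_l=\rho_0u=0.$$
Every component of $y_l$ has degree at least $c$ at $l$. Since the sum vanishes, every component of $y_j$ also has degree at least $c$ at some position $l\ne j$.

The $r-c$ positions of $y_j$ other than $j$ have not been touched, so their total excess is at most $e$. One of them has excess at least $c-1$. Hence at most $e-c+2$ of them are nonlinear, and at least $r-e-2\ge2$ are linear.

By maximality of $c$, position $j$ is central in $y_j$. Its degree is always at least three, which contradicts Lemma 3.5(b). ∎

**Lemma 4.2.** Let $t\in N(p)_e$ with $p\ge e+3$.

(a) If $b_{ij}t$ has no component of degree two at $j$, then $b_{ij}t=0$.

(b) Let $J$ be a nonempty set of positions that are nonlinear in every component of $t$. Let $t_J$ be the sum of the components of degree two at every position of $J$. If $t\ne0$, then $t_J\ne0$. Each component of $t_J$ is alternating in the letters of $J$ and of the linear positions, taken together.

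*Proof.* (a) In a component of $b_{ij}t$ of degree at least three at $j$, the other $p-2$ positions have total excess at most $e-1$. So at least two of them are linear, and Lemma 3.5(b) applies.

(b) By (a), every $j\in J$ is central in $t$. Every component has at least three linear positions. The alternation follows from Lemma 3.5(a). For the nonvanishing, apply Lemma 3.5(b) to the elements of $J$ in turn. After treating a position, keep its degree two part and regard that factor as a coefficient. This preserves centrality among the remaining positions. ∎

### The hook classes

For $1\le q\le r$, define an $L$-module map
$$\Psi_q:\Lambda^{r+q-1}L\to L^{\otimes r}$$
as follows. Take an alternating tensor, bracket its first $q-1$ consecutive pairs of positions, and then sum over the permutations of the first $q$ resulting positions.

Before the last step, the tensor is symmetric in $q-1$ positions and alternating in the rest. Pieri's rule then shows that the image of $\Psi_q$ consists of $\mathfrak S_q$-invariants of type $[q,1^{r-q}]$. Alternating tensors lie in $N$ by the Jacobi identity, so the image lies in $N(r)$.

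Let $\pi_qt$ be the sum of the components of $t$ with $(\nu_1,\dots,\nu_q)=(2,\dots,2,1)$. Up to a nonzero constant, $\pi_q\Psi_q\phi$ is the part of $\phi$ whose first $2q-1$ positions are linear. If $\phi$ has total degree $r+e$, each of its components has at least $r-e+2q-2$ linear positions. Therefore
$$\Psi_q\text{ is injective in total degree }r+e\text{ whenever }r\ge e+1.\tag{4}$$

**Proposition 4.3.** Let $r\ge e+5$. Suppose that $\mu\ne(r)$ and that the $[\mu]$-isotypic part $X$ of $N(r)_e$ is nonzero. Put $q=\mu_1$. Then $\mu$ is a hook, and $X^{\mathfrak S_q}$ is contained in the image of $\Psi_q$.

*Proof.*

**Step 1. Components of elements of $X$ are alternating in their linear positions.**

For $t\in N(r)_e$, put $t^+=\sum_\nu t_\nu^+$, as in (3). For any $i\ne j$,
$$2\,t^+|_{i,j}=(1+\tau_{ij})\,t|_{i,j}\in S^2V\otimes N(r-2)_e .$$
The components of this tensor are symmetric in their linear positions. By Lemma 4.2(a) it lies in $S^2V\otimes Z(r-2)_e$. By Lemma 3.6 it is symmetric in the remaining $r-2$ positions.

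Given a transposition and a multidegree $\nu$, we can choose $i,j$ linear in $\nu$ and fixed by the transposition. So $t^+$ is $\mathfrak S_r$-invariant. The map $t\mapsto t^+$ is equivariant, and hence vanishes on $X$.

**Step 2. The map $\pi_q$ is injective on $X^{\mathfrak S_q}$.**

Let $0\ne t\in X^{\mathfrak S_q}$, and suppose $t|_q=0$. Then $1,\dots,q$ are nonlinear in every component. Choose a component $t_\nu$ and a linear position $l$ in it. The sum of $t$ over all permutations of $\{1,\dots,q,l\}$ is zero, because $\mu_1=q$. But its $\nu$-component is $q!\,t_\nu$. This contradiction shows that $t|_q\ne0$.

By Step 1, positions $1,\dots,q-1$ are nonlinear in every component of $t|_q\in V\otimes N(r-1)_e$. Lemma 4.2(b) gives $\pi_qt\ne0$. Together with Step 1, it also gives:

> $(*)$ Each component of $\pi_qt$ is alternating in the letters of $1,\dots,q$ and of the linear positions, taken together.

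For $q=1$, both conclusions hold without Lemma 4.2.

**Step 3. For $t\in X^{\mathfrak S_q}$, the tensor $z=\pi_qt$ is alternating in positions $q+1,\dots,r$.**

This is clear for $q=1$, so let $q\ge2$. Take distinct $i,j>q$. Put $u=(1+\tau_{ij})t$ and $I=\{1,\dots,q,i,j\}$. By Pieri's rule and $\mu_1=q$, the tensor $u$ has type $[q,2]$ for $\mathfrak S_I$.

Let $w$ be the sum of the components of $u$ in which two positions of $I$ are linear and the others have degree two. Then $w$ also has type $[q,2]$. By Step 1, each component of $w$ has one linear position in $\{1,\dots,q\}$ and one in $\{i,j\}$.

Apply Lemma 4.2(b) to $u|_{q,j}\in V^{\otimes2}\otimes N(r-2)_e$ with $J=\{1,\dots,q-1,i\}$. With Step 1 and the symmetries of $u$, it shows that every component of $w$ is alternating in all $2q+2$ letters of $I$. Such a component is symmetric in $q$ positions of $I$ and alternating in the other two. So it involves only the types $[q+1,1]$ and $[q,1,1]$. Therefore $w=0$, and Lemma 4.2(b) gives $u|_{q,j}=0$.

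It follows that $z_{\tau\nu}=-\tau z_\nu$ whenever $\tau$ transposes two positions greater than $q$, one of which is linear in $\nu$. For any other transposition $\tau_{ab}$ with $a,b>q$, choose a linear position $l>q$ and write $\tau_{ab}=\tau_{bl}\tau_{ab}\tau_{al}$. Each of the three successive moves involves a position that is linear at that moment. So the same identity holds for $\tau_{ab}$.

**Step 4. Conclusion.**

As an $\mathfrak S_{r-q}$-module, $[\mu]^{\mathfrak S_q}$ is $[\mu_2,\mu_3,\dots]$. Steps 2 and 3 show that this is the sign representation, so $\mu$ is a hook.

Regard $z=\pi_qt$ as an element of $V^{\otimes(2q-1)}\otimes L^{\otimes(r-q)}$. By Step 3, it is determined by its components whose linear positions come first. By $(*)$ and Step 3, the sum of these components lies in
$$\bigoplus_{a+b=r+q-1}\Lambda^aV\otimes\Lambda^b(L_{\ge2})\cong\Lambda^{r+q-1}L.$$
Hence $z=\pi_q\Psi_q\phi$ for some $\phi$. Step 2 gives $t=\Psi_q\phi$. ∎

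**Proof of Theorem D for $r\ge d+4$.** We may assume $d\ge1$. Put $e=d-1$. By Lemma 3.1 and Propositions 4.1 and 4.3, only hooks occur. The trivial type is given by Proposition 2.2.

Let $q<r$. The space $[q,1^{r-q}]^{\mathfrak S_q}$ is a line. So the multiplicity space of this hook in $K(r)_e$ consists of the tensors $\Psi_q\phi$ that lie in $K(r)$. We have
$$\rho_r\Psi_q\phi=\Psi_q(\rho_{r+q-1}\phi).$$
The map $\Psi_q$ on the right is injective by (4), applied to $r-1$ and $e+1$. Together with Lemma 3.3(a), this shows that $\Psi_q\phi\in K(r)$ if and only if $\phi\in K(r+q-1)$.

By Lemma 3.1, $\Psi_q$ therefore identifies the degree $r+d$ part of $H_1(L;\Lambda^{r+q-1}L)$ with the multiplicity space of $[q,1^{r-q}]$ in that degree. Corollary 3.2 finishes the proof. ∎

## 5. The case $d\le3$

The first terms of $A_p$ and $B_p$ are
$$A_p=s_{p+1}+s_{(p,1,1)}+\cdots,\qquad B_p=s_{(1^{p+2})}+s_{(2,2,1^{p-1})}+\cdots.\tag{5}$$
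The trivial and sign types are already known, so let $r\ge3$. By (4), Lemma 3.1 and Corollary 3.2, the map $\Psi_2$ supplies a summand $\Lambda^{r+3}V\boxtimes[2,1^{r-2}]$ of $H_1(L;L^{\otimes r})$. We must show that for excess $e\le2$ there is nothing else, apart from the stated exception.

**Step 1. The $[2,1]$-isotypic part of $K(3)$ lies in $Z(3)$.**

For $t\in K(3)$, let $\beta_3\in L\otimes L$ be its image under $a_1\otimes a_2\otimes a_3\mapsto[a_1,a_2]\otimes a_3$. Define $\beta_1,\beta_2$ cyclically, and let $\tau$ be the flip of $L\otimes L$. The equations $\rho_it=0$ read
$$\beta_2=\tau\beta_1,\qquad\beta_3=\tau\beta_2,\qquad\beta_1=\tau\beta_3.$$
Hence $\beta_1=\beta_2=\beta_3$. The map $t\mapsto\beta_3$ is thus invariant under 3-cycles, and so kills the $[2,1]$-part.

By Lemma 3.6, $[2,1]$ does not occur in $K(3)_e$ for $e\le1$. By Lemma 3.3(c), only rows and columns occur in $K(r)_e$ for $e\le1$. This proves the theorem for $d\le2$.

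**Step 2. Neither $[3,1]$ nor $[2,2]$ occurs in $K(4)_2$.**

Let $t$ lie in the sum of these isotypic parts. Neither type contains the sign representation of $\mathfrak S_3$. So $t|_l\in V\otimes Z(3)$ for every $l$, by Step 1.

Consequently $\beta_{ij}=b_{ij}t$ has no linear position. It has total degree six, so it lies in $L_2^{\otimes3}\cap K(3)$. The bracket $\Lambda^2L_2\to L_4$ is injective, so this intersection is $S^3L_2$.

Thus $(\beta_{ij})$ is a skew-symmetric $4\times4$ matrix with entries in $S^3L_2$, depending equivariantly on $t$. Its row sums are $\rho_it=0$. Such matrices have type $[2,1,1]$, so all $\beta_{ij}$ vanish. Then $t\in Z(4)_2$, and Lemma 3.6 gives $t=0$.

By Lemma 3.3(c), the only type left to consider in $K(r)_2$ is $[2,1^{r-2}]$.

**Step 3. The case $r=3$.**

By Step 1, the multiplicity space of $[2,1]$ embeds in the space $Y$ of those $t\in Z(3)_2$ that are antisymmetric in positions $1,2$. Consider the map $t\mapsto t_{311}$ on $Y$.

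Suppose $t_{311}=0$. Then $t_{131}=0$ by antisymmetry, and $t_{113}=0$ because it is both symmetric and antisymmetric in $1,2$. The equation $b_{12}t=0$ now gives $t_{221}=0$, and shows that $t_{212}$ is alternating in its first three letters. The equation $b_{13}t=0$ shows that $t_{212}$ is symmetric in its two factors $L_2$. Hence $t_{212}\in\Lambda^5V$, and it determines $t$. So the kernel embeds in $\Lambda^5V$.

In general,
$$t_{311}\in L_3\otimes S^2V=\mathbb S_{41}V\oplus\mathbb S_{32}V\oplus\mathbb S_{311}V\oplus\mathbb S_{221}V.$$
We have $2b_{12}t_{311}+b_{12}t_{221}=0$, and $L_4/[L_2,L_2]=\mathbb S_{31}V$. So $t_{311}$ is killed by the projection
$$\mathbb S_{21}V\otimes V\otimes V\to\mathbb S_{31}V\otimes V.$$
This projection is injective on the first three summands. Indeed, in Young's seminormal form, the $\mathfrak S_2$-invariant vector of a horizontal two-box skew shape has a nonzero coefficient on each standard tableau. Thus $Y$ embeds in $\Lambda^5V\oplus\mathbb S_{221}V$. By Lemma 3.1, the multilinear degree six part of $H_1(L;\mathbb S_{21}L)$ has dimension at most $1+5$.

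For the lower bound, expand
$$(\mathbb S_{21}L)_6=(V^{\otimes2}\otimes L_4)\oplus(V\otimes L_2\otimes L_3)^{\oplus2}\oplus\mathbb S_{21}(L_2),$$
$$V\otimes(\mathbb S_{21}L)_5=(V^{\otimes3}\otimes L_3)\oplus(V^{\otimes2}\otimes L_2^{\otimes2}).$$
The multiplicities of $\mathbb S_{222}V$ are $1+2+0=3$ and $2+2=4$. These follow from Pieri's rule and $L_4=\mathbb S_{31}V\oplus\mathbb S_{211}V$, together with the fact that $\mathbb S_{21}(L_2)$ has no $SL(V)$-invariant when $\dim V=3$. By (1), $H_1(L;\mathbb S_{21}L)$ contains $\mathbb S_{222}V$. It also contains $\Lambda^6V$. Their multilinear dimensions are $5$ and $1$, so they exhaust degree six.

**Step 4. The case $r\ge4$.**

Let $X$ be the $[2,1^{r-2}]$-isotypic part of $K(r)_2$. This type has no invariants under $\mathfrak S_3$ or $\mathfrak S_2\times\mathfrak S_2$.

*First, $X\subset N(r)$.* The module $X$ is generated by tensors $t$ that are alternating in positions $1,\dots,r-1$. By the Jacobi identity, all triple brackets among these positions kill $t$. For $i,j<r$, the equation $\rho_jb_{ij}t=0$ then shows that $[[a_i,a_j],a_r]$ kills $t$. On $t$, the bracket $[a_i,[a_j,a_r]]$ equals half of this one. So all triple brackets kill $t$.

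*Next, no component involves $L_3$.* Such a component has $r-1\ge3$ linear positions. By (3) and the absence of $\mathfrak S_3$-invariants, it is alternating in them. It suffices to consider $t\in X$ of type $[2,1]$ in positions $1,2,3$, since these generate $X$.

If $L_3$ lies outside these three positions, the component is alternating in them, and hence zero. If it lies inside, Step 1 and Lemma 3.3(b) show that the component is symmetric in the other two. It is then zero as well.

So every component of every $t\in X$ has exactly two nonlinear positions, both of degree two. The components of the equations $\rho_it=0$ that involve $L_4$ show that it is symmetric in these two positions. It is then alternating in its linear positions, because there are no $\mathfrak S_2\times\mathfrak S_2$-invariants.

*Finally, we bound the multiplicity space.* It consists of the $t\in X$ symmetric in positions $1,2$. Such a $t$ is alternating in $3,\dots,r$, and $t|_{1,2}=0$. By the first paragraph of Step 2 in Proposition 4.3, $t$ is determined by $t|_2$. It is therefore determined by $t_\nu$ for $\nu=(2,1,2,1,\dots,1)$.

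The component of $\rho_1t$ with degrees $1,2,3$ at positions $2,3,4$ is $b_{14}t_\nu$. So $t_\nu$ is alternating in the letters of positions $1$ and $4$. With the symmetries already found, this gives $t_\nu\in\Lambda^{r+2}V$. The multilinear multiplicity space thus has dimension at most one, and $\Psi_2$ accounts for it.

This completes the proof of Theorem D. ∎

## 6. Proofs of Theorems A, B and C

When $\lambda$ is a column, Steinberg's formula gives A(3), B(4) and nothing else.

Now let $\lambda\vdash r+d$ be a non-column and $\mu\vdash r$. Let $h_j$ be the multiplicity of $\mathbb S_{\lambda'}V$ in $H_j(L;\mathbb S_{\mu'}L)$. Propositions 2.1 and 2.2 give
$$E^d=h_0,\qquad E^{d-1}=\begin{cases}h_1&\text{if $\mu$ is not a column,}\\0&\text{if $\mu$ is a column,}\end{cases}\tag{6}$$
and all other $E^i$ vanish. Theorem C follows from (6), (1), Proposition 2.2 and Theorem D.

For $d\le3$ and $\mu$ not a column, Theorem D and (5) show that $h_1=1$ in the following cases, and $h_1=0$ otherwise.

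| $d$ | $\lambda$ | $\mu$ | range |
|---|---|---|---|
| 2 | $(r+2)$ | $(r)$ | $r\ge2$ |
| 3 | $(r+1,2)$ | $(r)$ | $r\ge2$ |
| 3 | $(r+3)$ | $(r-1,1)$ | $r\ge3$ |
| 3 | $(3,3)$ | $(2,1)$ | $r=3$ |

These give A(2), B(2), B(3) and B(5).

It remains to find $h_0$ for $d=1,2$. Use
$$s_\kappa[s_1+f]=\sum_\alpha s_{\kappa/\alpha}\,s_\alpha[f],\qquad s_2[s_{11}]=s_{22}+s_{1111},\qquad s_{11}[s_{11}]=s_{211}.$$
For $\kappa=\mu'$, the parts of $(1-s_1)s_\kappa[\ell]$ of degrees $r+1$ and $r+2$ are
$$s_{11}s_{\kappa/1}-s_1s_\kappa\qquad\text{and}\qquad(s_{22}+s_{1111})s_{\kappa/2}+s_{211}s_{\kappa/11}-s_{111}s_{\kappa/1}.$$
Conjugating all partitions, we see that $h_0-h_1$ is the inner product in A(1) for $d=1$, and the inner product in B(1) for $d=2$.

For $d=1$ we have $h_1=0$, because $\lambda$ is not a column. For $d=2$, the table and the term $s_{(r,1,1)}$ of $A_r$ give $h_1=\delta$. This proves A(1) and B(1). ∎

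**Example.** For $n=4$, the vertex $(2,1,1)$ is isolated. The remaining arrows are
$$(1)\to(1^2)\to(1^3)\to(1^4),\qquad(2,2)\to(3)\to(1^2),$$
$$(1^3)\leftarrow(3,1)\to(2,1)\leftarrow(4)\to(2).$$
There are three zero relations: the paths of length two starting at $(1)$, $(1^2)$ and $(2,2)$.
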